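\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{xfrac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\arb}{\operatorname{a}}
\newcommand{\iarb}{\operatorname{ia}}
\newcommand{\wiarb}{\operatorname{wia}}
\newcommand{\isarb}{\operatorname{isa}}
\newcommand{\wisarb}{\operatorname{wisa}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\half}{\ensuremath{\sfrac{1}{2}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Induced Arboricity and the Chromatic Number\\ of Shallow Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Axenovich, D\"orr, Rollin and Ueckerdt proved that a graph class has bounded induced arboricity exactly when its $\half$-shallow minors have bounded chromatic number. We strengthen both implications.

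For one of them we find the optimal bound: for every $k\ge 1$, the largest chromatic number of a $\half$-shallow minor of a graph of induced arboricity at most $k$ equals $2k\binom{k-1}{\lfloor (k-1)/2\rfloor}\sim\sqrt{2k/\pi}\,2^k$. The previous bound was $k2^{3k+1}$.

For the other we replace an exponential bound by a polynomial. If all $\half$-shallow minors of a graph are $c$-colorable, then its induced arboricity is $O(c^3)$, and it can be $\Omega(c^2\log c)$. The lower bound is tight up to a power of $\log c$ for fractional covers, and up to a further factor $\log\log n$ for ordinary covers of $n$-vertex graphs. Under the same assumption, the largest possible arboricity and weak induced arboricity are $\Theta(c\log c)$.
\end{abstract}

\section{Introduction}

How many induced forests are needed to cover the edges of a graph $G$? The minimum is the \emph{induced arboricity} $\iarb(G)$, studied in~\cite{ADRU,AGRU}. Allowing arbitrary forests gives the \emph{arboricity} $\arb(G)$, and asking only that each component be induced gives the \emph{weak induced arboricity} $\wiarb(G)$. When all components must be stars, we write $\isarb(G)$ and $\wisarb(G)$ in place of $\iarb(G)$ and $\wiarb(G)$. The parameter $\isarb$ is also called the injective chromatic index. By definition,
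\[
 \arb(G)\le\wiarb(G)\le\iarb(G)\le\isarb(G)
 \qquad\text{and}\qquad
 \wiarb(G)\le\wisarb(G).
\]
The value of a parameter on a class of graphs is its supremum over the class. Graphs are finite and simple, $\log$ has base $2$, and all implicit constants are absolute.

\medskip

Take vertex-disjoint stars in $G$, where a single vertex counts as a star. A \emph{$\half$-shallow minor} of $G$~\cite{NO} is a graph on their centers in which two centers may be adjacent only if one of them has a neighbor in the star of the other. We write $G\nabla\half$ for the set of these graphs, and $\cF\nabla\half$ for its union over all $G\in\cF$. For example, $G\in G\nabla\half$. Also $H\in\sd_1(H)\nabla\half$, where $\sd_1(H)$ arises by subdividing every edge of $H$ once. Our starting point is the following characterization.

\begin{theorem}[Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU}]\label{thm:ADRU}
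 For a graph class $\cF$, the value $\iarb(\cF)$ is finite if and only if $\chi(\cF\nabla\half)$ is finite.
\end{theorem}

One implication is proved in~\cite{ADRU} by showing that $\iarb(G)\le k$ implies $\chi(G\nabla\half)\le k2^{3k+1}$. The other passes through Dvo\v{r}\'ak's characterization of classes of bounded acyclic chromatic number~\cite{Dvo}, and gives a bound on $\iarb(G)$ that is exponential in a power of $\chi(G\nabla\half)$. Related boundedness questions for other induced covering numbers are treated by Goetze and Zang~\cite{GZ}.

Our first result is the optimal form of the first implication. For $k\ge1$ let
\[
 g(k)=\max_{1\le j\le k}2j\binom{k}{j}=2k\binom{k-1}{\lfloor (k-1)/2\rfloor}.
\]
This sequence begins $2,4,12,24,60,120$, and $g(k)\sim\sqrt{2k/\pi}\,2^k$.

\begin{theorem}\label{thm:exact}
 For every $k\ge1$ we have
 \[
  \max\{\chi(G\nabla\half)\colon \iarb(G)\le k\}=g(k),
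 \]
 and the maximum is attained by $G=\sd_1(K_{g(k)})$.
\end{theorem}

Bradshaw, Clow and Xu~\cite{BCX} showed that $\log n\le\isarb(\sd_1(K_n))\le2\lceil\log n\rceil$. Since $\sd_1(K_n)$ is an induced subgraph of $\sd_1(K_{g(k)})$ for $n\le g(k)$, Theorem~\ref{thm:exact} determines the induced arboricity of these graphs.

\begin{corollary}
 For $n\ge2$ we have
 \[
  \iarb(\sd_1(K_n))=\min\{k\colon g(k)\ge n\}=\log n-\tfrac12\log\log n+O(1).
 \]
\end{corollary}

We turn to the second implication. For an integer $c\ge2$, let $\cC_c$ be the class of all graphs $G$ with $\chi(G\nabla\half)\le c$.

\begin{theorem}\label{thm:class}
 As $c\to\infty$, we have
 \begin{gather*}
  \arb(\cC_c),\ \wiarb(\cC_c),\ \wisarb(\cC_c)=\Theta(c\log c),\\
  \Omega(c^2\log c)\le\iarb(\cC_c)\le\isarb(\cC_c)\le O(c^3).
 \end{gather*}
 More precisely, $\isarb(G)\le 72c^2\chi(G)+O(c^2\log^3c)$ for every $G\in\cC_c$.
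\end{theorem}

In particular, the clique $K_c$, whose induced arboricity is $\binom c2$, misses the maximum over $\cC_c$ by an unbounded factor.

The last theorem approaches the lower bound $c^2\log c$ in three ways. Let $\iarb_f(G)$ be the \emph{fractional induced arboricity}: the least total weight of a nonnegative weighting of the induced forests of $G$ in which the forests through each edge have total weight at least~$1$.

\begin{theorem}\label{thm:quadratic}
 Let $G\in\cC_c$ have $n\ge4$ vertices and $m$ edges. Then
 \begin{enumerate}[label=(\roman*)]
  \item $\iarb(G)\le\isarb(G)=O\big(c^2\log^2c\,(\log c+\log\log n)\big)$,\label{it:order}
  \item $\iarb_f(G)=O(c^2\log^3c)$,\label{it:frac}
  \item $G$ has an induced star-forest with $\Omega\big(m/(c^2\log c)\big)$ edges.\label{it:large}
 \end{enumerate}
 Moreover, $\iarb_f(\cC_c)=\Omega(c^2\log c)$, and~\ref{it:large} is best possible up to a constant factor, even for arbitrary induced forests.
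\end{theorem}

We do not determine the order of magnitude of $\iarb(\cC_c)$ itself, and it remains open whether $\iarb(\cC_c)=c^{2+o(1)}$. By~\ref{it:order}, for fixed $\varepsilon>0$ a graph in $\cC_c$ with induced arboricity at least $c^{2+\varepsilon}$ would need at least $2^{2^{c^{\varepsilon-o(1)}}}$ vertices.

\medskip

Section~\ref{sec:prelim} contains two lemmas on $\cC_c$ and the construction for the lower bounds. Theorems~\ref{thm:exact}, \ref{thm:class} and~\ref{thm:quadratic} are proved in Sections~\ref{sec:exact}, \ref{sec:class} and~\ref{sec:quadratic}.

\section{Preliminary results}\label{sec:prelim}

Given $c\ge2$, we put
\[
 q=3c\qquad\text{and}\qquad d=\lceil 8q\log q\rceil=O(c\log c)
\]
for the rest of the paper. We use Chernoff's bound in the following form: a sum of independent indicator variables with expectation $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

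\begin{lemma}\label{lem:unique}
 Let $G\in\cC_c$, let $W\subseteq V(G)$, and choose a neighbor $f(w)$ of each $w\in W$. Then $G$ has a proper $q$-coloring in which, for each $w\in W$, the color of $f(w)$ occurs only once in $N(w)$.
\end{lemma}
\begin{proof}
 In the graph formed by the edges $wf(w)$, no subgraph has more edges than vertices, so this graph is $3$-colorable. Hence $V(G)$ has a partition $A_1,A_2,A_3$ in which $w$ and $f(w)$ always lie in different parts.

 For fixed $i$, the stars with center $u\in A_i$ and leaf set $f^{-1}(u)$ are vertex-disjoint. Properly color the resulting $\half$-shallow minor on $A_i$, with all permitted edges present, using $c$ colors. Use disjoint palettes for the three parts. The coloring is proper on $G$. If $u\in N(w)\setminus\{f(w)\}$ lies in the same part as $f(w)$, then $u$ has the neighbor $w$ in the star of $f(w)$, so $u$ and $f(w)$ receive different colors.
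\end{proof}

Dvo\v{r}\'ak~\cite{Dvo} showed that large average degree forces the $1$-subdivision of a graph of large chromatic number, and Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{DOW} gave a cubic bound. Their method, random sampling followed by a union bound, yields a nearly linear bound for $\half$-shallow minors.

\begin{lemma}\label{lem:sparse}
 Let $G\in\cC_c$, let $X,Y\subseteq V(G)$, and let $t\ge8q$. If every vertex of $X$ has at least $t$ neighbors in $Y$, then
 \[
  t|X|\le(8q\log q)|Y|.
 \]
 In particular, $G$ is $d$-degenerate.
\end{lemma}
\begin{proof}
 Fix $Y'\subseteq Y$, and let $X'$ consist of the vertices of $X$ with at least $4q$ neighbors in $Y'$. For each $x\in X'$ choose $f(x)\in N(x)\cap Y'$ uniformly and independently. Under a fixed $q$-coloring of $Y'$, the color of $f(x)$ is unique in $N(x)\cap Y'$ with probability at most $1/4$. By Lemma~\ref{lem:unique}, for every $f$ there is a coloring in which this happens for all $x\in X'$. Thus $q^{|Y'|}4^{-|X'|}\ge1$, that is,
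 \[
  2|X'|\le|Y'|\log q.
 \]
 Now put each vertex of $Y$ into $Y'$ independently with probability $8q/t$. By Chernoff's bound, each $x\in X$ belongs to $X'$ with probability at least $1-e^{-q}\ge1/2$. Taking expectations gives $|X|\le(8q/t)|Y|\log q$.

 Finally, if a subgraph has minimum degree $t\ge8q$, take its vertex set as both $X$ and $Y$ to obtain $t\le d$.
\end{proof}

Consequently we may order the vertices of any $G\in\cC_c$ so that each has at most $d$ earlier neighbors. Directing every edge towards its earlier end gives what we call a \emph{degeneracy orientation}. Its out-neighborhoods are denoted by $N^+(v)$.

\subsection{\boldmath Construction of the graph $R_n$}

All lower bounds in Theorems~\ref{thm:class} and~\ref{thm:quadratic} come from one random graph.

\begin{lemma}\label{lem:random}
 For every sufficiently large $n$ there is an $n$-vertex graph $R_n$ with at least $n^2/5$ edges such that each induced forest of $R_n$ has at most $4\log n$ edges and
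 \[
  \chi(R_n\nabla\half)\le\frac{45n}{\log n}.
 \]
\end{lemma}
\begin{proof}
 Include each edge independently with probability $1/2$. It is standard that, with probability $1-o(1)$, there are at least $n^2/5$ edges and every independent set has at most $2\log n$ vertices. As forests are bipartite, this gives the first two properties.

 A \emph{rooted set} is a vertex set with one distinguished element. Two disjoint rooted sets are \emph{separated} if neither root has a neighbor in the other set. We claim that the following also holds with probability $1-o(1)$.
 \begin{itemize}
  \item[$(\ast)$] For all integers $1\le s\le(\log n)/10$ and $r\ge\sqrt n$, among any $r$ disjoint rooted sets of size at most $s$, at least $4^{-s}\binom r2$ pairs are separated.
 \end{itemize}
 In a fixed family, each pair is separated with probability at least $2\cdot4^{-s}$, and these events are independent. Since $4^{-s}\ge n^{-1/5}$, Chernoff's bound shows that the family violates~$(\ast)$ with probability at most $\exp\big(-\frac14n^{-1/5}\binom r2\big)$. The number of families is at most $n^{sr}\le\exp(r\log^2n)$. Summing over $s$ and $r\ge\sqrt n$ proves the claim. Let $R_n$ have all these properties.

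 In a family as in~$(\ast)$, some member is separated from at least $4^{-s}(r-1)\ge8^{-s}r$ others. Select it, pass to those others, and repeat while at least $\sqrt n$ sets remain. If we start with at least $n^{3/4}$ sets, we select at least $(\log n)/(12s)$ pairwise separated ones. Removing such subfamilies repeatedly, we see that any $r$ disjoint rooted sets of size at most $s$ can be partitioned into at most
 \[
  \frac{12sr}{\log n}+n^{3/4}
 \]
 classes of pairwise separated sets.

 Now consider a $\half$-shallow minor of $R_n$, and root its stars at their centers. Separated stars give nonadjacent vertices. At most $20n/\log n$ stars have more than $(\log n)/20$ vertices; give each its own color. Group the remaining stars by the power of two $s$ for which their size lies in $(s/2,s]$, and note that $s\le(\log n)/10$. If the groups have sizes $r_s$, then $\sum_s sr_s\le2n$. So the total number of colors needed is at most
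 \[
  \frac{20n}{\log n}+\frac{24n}{\log n}+n^{3/4}\log n\le\frac{45n}{\log n}.\qedhere
 \]
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We label each vertex by the set of forests containing it and use chains of labels as colors. Sperner theory plays a similar role for the arc-chromatic number of digraphs; see Poljak and R\"odl~\cite{PR}. Here adjacent vertices may have comparable labels, and we deal with such edges by list coloring.

\medskip

For the upper bound, let induced forests $F_1,\dots,F_k$ cover $E(G)$, and let
\[
 S(v)=\{\alpha\in[k]\colon v\in V(F_\alpha)\}.
\]
After adding the isolated vertices of $G$ to $F_1$, every $S(v)$ is nonempty. Let $H\in G\nabla\half$ be given by a family of disjoint stars. Call an edge $uv$ of $H$ \emph{nested} if one of $S(u)$ and $S(v)$ contains the other, and let $H'$ be the spanning subgraph of nested edges.

\begin{claim}\label{cl:degenerate}
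 Every nonempty $X\subseteq V(H)$ contains a vertex $v$ whose degree in $H'[X]$ is less than $2|S(v)|$.
\end{claim}

Consider a nested edge $uv$, say with $S(u)\subseteq S(v)$. It is represented in $G$ by a path $P$, which is either the edge $uv$ or a path $uwv$, where $w$ is a leaf of the star of $u$ or of $v$. Choose a forest $F_\alpha$ containing the edge of $P$ at $u$. Then $\alpha\in S(u)\subseteq S(v)$, so all vertices of $P$ lie in $F_\alpha$. Since $F_\alpha$ is induced, it contains $P$. Assign the edge $uv$ to $\alpha$.

Contract those edges of $F_\alpha$ that belong to the stars. The result is a forest in which distinct centers remain distinct, and it contains every edge assigned to $\alpha$. Hence the edges of $H'[X]$ assigned to $\alpha$ form a forest on $X_\alpha=X\cap V(F_\alpha)$. As some $X_\alpha$ is nonempty,
\[
 |E(H'[X])|<\sum_{\alpha=1}^k|X_\alpha|=\sum_{v\in X}|S(v)|.
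\]
Summing degrees proves Claim~\ref{cl:degenerate}.

\begin{claim}\label{cl:lists}
 The nonempty sets $S\subseteq[k]$ can be given lists $L(S)\subseteq[g(k)]$ with $|L(S)|=2|S|$ so that incomparable sets have disjoint lists.
\end{claim}

Form a poset with $2|S|$ copies of each nonempty $S\subseteq[k]$, in which a copy of $S$ is below a copy of $T$ exactly when $S\subsetneq T$. The sets represented in an antichain of this poset form an antichain $\mathcal A$ under inclusion. The LYM inequality~\cite{Lub} states that $\sum_{S\in\mathcal A}\binom{k}{|S|}^{-1}\le1$. Therefore
\[
 \sum_{S\in\mathcal A}2|S|\le\max_j2j\binom kj=g(k).
\]
By Dilworth's theorem~\cite{Dil}, a finite poset whose antichains have size at most $g(k)$ can be partitioned into at most $g(k)$ chains. Number these chains, and let $L(S)$ consist of the numbers of those containing a copy of $S$. Different copies of $S$ lie in different chains, and no chain meets two incomparable sets. This proves Claim~\ref{cl:lists}.

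\medskip

By Claim~\ref{cl:degenerate}, we can order $V(H)$ so that each vertex $v$ has fewer than $2|S(v)|$ earlier neighbors in $H'$. Color $H'$ greedily, giving $v$ a color from $L(S(v))$. The ends of any other edge of $H$ have disjoint lists, so the coloring is proper on $H$. Thus $\chi(H)\le g(k)$.

\medskip

For the lower bound it suffices to show that $\iarb(\sd_1(K_{g(k)}))\le k$. Choose $j$ with $g(k)=2j\binom kj$, and split the vertices of $K_{g(k)}$ into groups $B_S$ of size $2j$, one for each $j$-element set $S\subseteq[k]$. The complete graph on $B_S$ decomposes into $j$ Hamiltonian paths; index them by the elements of $S$. Label the vertices of the subdivision as follows.
\begin{itemize}
 \item A vertex of $B_S$ gets the label $S$.
 \item A vertex subdividing an edge of the path with index $\alpha$ in $B_S$ gets the label $\{\alpha\}$.
 \item A vertex subdividing an edge between $B_S$ and $B_T$, where $S\ne T$, gets a label $\{\alpha,\beta\}$ with $\alpha\in S\setminus T$ and $\beta\in T\setminus S$.
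\end{itemize}
Let $F_\alpha$ be induced by the vertices whose label contains $\alpha$. Adjacent vertices have intersecting labels, so $F_1,\dots,F_k$ cover all edges. A vertex of the third kind has degree one in each $F_\alpha$ containing it. Hence $F_\alpha$ consists of disjoint paths with pendant edges attached, and is a forest.\qed

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

We begin with the lower bounds. For large $c$, let $n=\lfloor(c\log c)/45\rfloor$. Then $n\ge c$ and hence $45n/\log n\le c$. So the graph $R_n$ of Lemma~\ref{lem:random} belongs to $\cC_c$. Counting edges gives
\begin{equation}\label{eq:lower}
 \arb(R_n)\ge\frac n5=\Omega(c\log c),\qquad
 \iarb(R_n)\ge\iarb_f(R_n)\ge\frac{n^2}{20\log n}=\Omega(c^2\log c).
\end{equation}

Now let $G\in\cC_c$. It is shown in~\cite{ADRU} that $\wisarb$ is at most $2d$ on $d$-degenerate graphs. With Lemma~\ref{lem:sparse} this gives $\arb(G)\le\wiarb(G)\le\wisarb(G)=O(c\log c)$.

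To bound $\isarb(G)$ we split the edges into two parts, using a removal procedure familiar from planar graphs~\cite{He}. Let $D=\lceil4d\log q\rceil$.

\begin{claim}\label{cl:split}
 The edges of $G$ can be partitioned into a graph $G_0$ of maximum degree at most $D$ and a graph $G_1$ having an orientation with all out-degrees less than $8q$.
\end{claim}

We first show that a nonempty subgraph $G'$ of minimum degree at least $8q$ has an edge whose ends both have degree at most $D$ in $G'$. Suppose not. Let $Y$ be the set of vertices of degree greater than $D$ in $G'$, and let $X=V(G')\setminus Y$. Then $Y\ne\emptyset$, and each vertex of $X$ has at least $8q$ neighbors in $Y$. Lemma~\ref{lem:sparse} gives $|X|\le|Y|\log q$, and so
\[
 D|Y|<2|E(G')|\le2d(|X|+|Y|)\le(4d\log q)|Y|,
\]
a contradiction.

Now dismantle $G$. If the current graph has a vertex of degree less than $8q$, move its edges to $G_1$, directed away from it, and delete the vertex. Otherwise move to $G_0$ an edge whose ends have current degree at most $D$. When a vertex first receives an edge of $G_0$, it has at most $D$ edges left, including that one. This proves Claim~\ref{cl:split}.

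\medskip

To cover $G_1$, fix a proper coloring of $G$ with $\chi(G)$ colors, and number the out-edges of each vertex in $G_1$. Consider a color class $I$ and an index $j\le8q$. For each $w\in I$ that has a $j$th out-edge, let $f(w)$ be its head. Let $\psi$ be the $q$-coloring given by Lemma~\ref{lem:unique}.

For each color $a$, the edges $wf(w)$ with $\psi(f(w))=a$ form an induced star-forest of $G$. Indeed, their tails lie in the independent set $I$, their heads form an independent set disjoint from $I$, and each tail has just one neighbor of color $a$. Thus $G_1$ is covered by at most $\chi(G)\cdot8q\cdot q=72c^2\chi(G)$ induced star-forests of $G$.

To cover $G_0$, partition it greedily into at most $2D$ matchings. Say that two edges of such a matching conflict if an edge of $G$ joins them. A degeneracy orientation of $G$ gives an orientation of the conflict graph with out-degrees at most $2d$, so the conflict graph is $(4d+1)$-colorable. Its color classes are induced matchings of $G$. Altogether,
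\[
 \isarb(G)\le72c^2\chi(G)+2D(4d+1)=72c^2\chi(G)+O(c^2\log^3c).
\]
Since $\chi(G)\le c$, this is $O(c^3)$.\qed

\section{Proof of Theorem~\ref{thm:quadratic}}\label{sec:quadratic}

For an oriented graph $G$, let $\Gamma(G)$ be the graph on $V(G)$ in which two vertices are adjacent if they are adjacent in $G$ or lie in a common out-neighborhood.

Colorings of such auxiliary graphs are used by Dvo\v{r}\'ak~\cite{Dvo} and by Bradshaw, Clow and Xu~\cite{BCX}. For out-degree at most $d$, the latter obtain a cover by $O(d^3\chi(G)\log\chi(\Gamma(G)))$ induced star-forests. The next lemma saves a factor $d\chi(G)$ for acyclic orientations. It uses codes of large distance in the manner of Kautz and Singleton~\cite{KS}.

\begin{lemma}\label{lem:code}
 Let $G$ be an acyclically oriented graph with out-degrees at most $d$. If $\chi(\Gamma(G))\le N$ for an integer $N\ge d$, then
 \[
  \isarb(G)\le768\,d^2\lceil\log N\rceil.
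 \]
\end{lemma}
\begin{proof}
 Let $\ell=\lceil\log N\rceil$ and $T=16d\ell$. Two random words of length $T$ over an alphabet of size $48d$ agree in at least $2\ell$ positions with probability at most
 \[
  \binom{T}{2\ell}(48d)^{-2\ell}\le(e/6)^{2\ell}<N^{-2}.
 \]
 So there are $N$ words of which any two agree in fewer than $2\ell$ positions. Properly color $\Gamma(G)$ with these words, and let $z_t(v)$ be the letter in position $t$ of the word of $v$.

 We process the vertices so that each comes after its out-neighbors. When processing $w$, we assign a position to each of its out-edges. The set $\Phi(w)$ of positions used will have size at most $2\ell$.

 For an edge directed from $w$ to $u$, let $Q(wu)=N^+(w)\cup N^+(u)$. All vertices of this set precede $w$. Call a position $t$ \emph{good} for $wu$ if
 \begin{enumerate}[label=(\alph*)]
  \item $t\notin\Phi(y)$ for every $y\in Q(wu)$, and\label{it:a}
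  \item $z_t(y)\ne z_t(u)$ for every $y\in Q(wu)\setminus\{u\}$.\label{it:b}
 \end{enumerate}
 We have $|Q(wu)|\le2d$, and every vertex in~\ref{it:b} is adjacent to $u$ in $\Gamma(G)$. Hence each condition excludes at most $4d\ell$ positions, and at least half of all positions are good for $wu$. By averaging, some position is good for at least half of the unassigned out-edges of $w$. Assign it to them and repeat. This ends after at most $\lfloor\log d\rfloor+1\le2\ell$ steps, as required.

 If $wu$ is assigned position $t$, give it the color $(t,z_t(u))$. There are $48dT=768d^2\ell$ colors. Let $F$ be the graph formed by the edges of a color $(t,a)$, and suppose that $G$ has an edge directed from $x$ to $y$ with $x,y\in V(F)$. Take any edge $wu$ of $F$ incident with $x$, so that $y\in Q(wu)$. By~\ref{it:a}, the vertex $y$ is not a tail in $F$. It is therefore a head, and $z_t(y)=a=z_t(u)$. By~\ref{it:b} we get $y=u$, and hence $x=w$. This shows that $F$ is induced and that every tail has degree one in $F$. Thus $F$ is an induced star-forest.
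\end{proof}

We now find a random induced subgraph of $\Gamma(G)$ that has small chromatic number and is likely to contain any given vertex. The argument is in the spirit of Mohar and Wu's work on the fractional chromatic number of random subgraphs~\cite{MW}.

\begin{lemma}\label{lem:sample}
 Let $G\in\cC_c$ have a degeneracy orientation, and let $\Gamma=\Gamma(G)$. There is a random set $U\subseteq V(G)$ that contains each vertex with probability at least $3/4$ and always satisfies $\chi(\Gamma[U])\le4qd^3$.
\end{lemma}
\begin{proof}
 For each $w$ with $N^+(w)\ne\emptyset$, choose $f(w)\in N^+(w)$ uniformly and independently. For every outcome $f$, fix a coloring $\psi_f$ as in Lemma~\ref{lem:unique}. Let $B$ be the random spanning subgraph of $\Gamma$ whose edges are those monochromatic under $\psi_f$.

 Fix a nonempty set $X\subseteq V(G)$. For a $q$-coloring $\psi$ of $X$, let $b(\psi)$ count the pairs $(w,u)$ with $w\in V(G)$ and $u\in N^+(w)\cap X$ such that the color of $u$ occurs at least twice in $N^+(w)\cap X$. If $\psi_f|_X=\psi$, then $f(w)\ne u$ for all these pairs, an event of probability at most $e^{-b(\psi)/d}$. A union bound over the $q^{|X|}$ colorings gives, for every $s\ge0$,
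 \[
  \Pr\big[b(\psi_f|_X)>d(|X|\ln q+s)\big]\le e^{-s}.
 \]
 Integrating, we obtain $\mathbb E\,b(\psi_f|_X)\le d(|X|\ln q+1)\le d^2|X|$.

 As $\psi_f$ is proper on $G$, each edge of $B$ lies within an out-neighborhood. So the degree sum of $B[X]$ is at most $d\cdot b(\psi_f|_X)$, and some vertex of $X$ has expected degree at most $d^3$ in $B[X]$.

 This holds for every $X$. Hence there is a fixed ordering of $V(G)$ in which each vertex has, in expectation, at most $d^3$ earlier neighbors in $B$. Let $U$ consist of the vertices with fewer than $4d^3$ such neighbors. By Markov's inequality, each vertex lies in $U$ with probability at least $3/4$. A greedy coloring of $B[U]$ uses at most $4d^3$ colors, and its product with $\psi_f$ is a proper coloring of $\Gamma[U]$.
\end{proof}

We can now prove the theorem. Give $G\in\cC_c$ a degeneracy orientation.

For~\ref{it:order}, take $\lceil\log n\rceil$ independent copies of $U$. The expected number of vertices in none of them is at most $n4^{-\log n}<1$. Therefore $\chi(\Gamma(G))\le4qd^3\lceil\log n\rceil$, and Lemma~\ref{lem:code} gives $\isarb(G)=O(d^2(\log c+\log\log n))$.

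\medskip

For~\ref{it:frac}, observe that $\Gamma(G[U])\subseteq\Gamma(G)[U]$. By Lemma~\ref{lem:code}, for every outcome $U$ the edges of $G[U]$ can be covered by $O(d^2\log c)$ induced star-forests, and these are induced in $G$ as well. Weight each by twice the probability of the outcome. Every edge lies in $G[U]$ with probability at least $1/2$, so this is a fractional cover of total weight $O(c^2\log^3c)$.

\medskip

For~\ref{it:large} we use a random selection like that of Kostochka, Raspaud and Xu~\cite{KRX}. At most $m/(2d)$ vertices have degree greater than $4d$, and they span at most $m/2$ edges. For each of the other edges, call one end of degree at most $4d$ its leaf and the other end its center.

Let $I$ be a uniformly random class of a proper $c$-coloring of $G$. Independently, put each vertex into a set $J$ with probability $1/(10d)$. Select an edge with leaf $w$ and center $u$ if
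\[
 w\in I\qquad\text{and}\qquad J\cap\big(N(w)\cup N^+(u)\big)=\{u\}.
\]
Since $|N(w)\cup N^+(u)|\le5d$, this has probability at least $1/(20cd)$. The leaves of the selected edges are independent. So are their centers, as none of them has an out-neighbor in $J$. No center lies in $I$, and each leaf has exactly one neighbor in $J$. The selected edges thus form an induced star-forest, and their expected number is at least $m/(40cd)$.

Finally, the lower bound on $\iarb_f(\cC_c)$ is contained in~\eqref{eq:lower}. An induced forest in the graph $R_n$ used there has at most a $(20\log n)/n^2=O(1/(c^2\log c))$ fraction of the edges, so~\ref{it:large} is best possible.\qed

\end{document}
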